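\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\chara}{\operatorname{char}}
\def\X{{\mathbf X}}
\def\F{{\mathfrak F}}
\def\T{{\mathbb T}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\tf{{\mathfrak t}}
\def\anti{{\mathcal J}}
\def\trace{{\mathcal S}}
\def\W{{\widetilde W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The simple subquotients of the pro-$p$ Iwahori-Hecke $\Ext$-algebra}
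\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a nonarchimedean local field of residue characteristic $p$, let $I$ be a pro-$p$ Iwahori subgroup, and let $k$ be a field of characteristic $p$. The graded pieces $E^i$ of the $\Ext$-algebra of $k[G/I]$ are bimodules over the Hecke algebra $H=E^0$. When $G$ is split, almost simple and simply connected and $I$ is a Poincar\'e group, Ollivier and Schneider showed that the top piece is the sum of the trivial character and a supersingular module.

We determine the simple subquotients of $E^i$ in every degree, with no hypothesis on the group, the field or $p$. If $I$ is a Poincar\'e group, a simple module $M$ occurs exactly in the degrees $0,\dots,\dim Q(M)$, for an explicit parabolic subgroup $Q(M)$, and we compute its multiplicities. We also show that the decomposition of the top piece extends to $E^i$ precisely when $i$ exceeds the dimension of every proper parabolic subgroup.
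\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a nonarchimedean local field $\F$ of residue characteristic $p$ and a connected reductive group $\mathbf G\neq 1$ over $\F$, which need not be split. Let $I$ be a pro-$p$ Iwahori subgroup of $G=\mathbf G(\F)$ and $k$ a field of characteristic $p$. The representation $\X=k[G/I]$ belongs to the category $\Mod(G)$ of smooth $k$-representations, and we consider
\[
E^*=\Ext^*_{\Mod(G)}(\X,\X)^{\rm op}=H^*(I,\X).
\]
If $\F$ is a finite extension of $\mathbb Q_p$ and $I$ is torsion free, then $E^*$ is the cohomology of a differential graded algebra whose derived category is that of $\Mod(G)$ (\cite{Sch}). One would therefore like to understand each $E^i$ as a module over the pro-$p$ Iwahori-Hecke algebra $H=E^0$.

In that situation $E^*$ vanishes above the dimension $d$ of the $p$-adic Lie group $G$. For $\mathbf G$ split, almost simple and simply connected, Ollivier and Schneider proved that
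\begin{equation}\label{f:OS}
E^d\cong H^d(I,k)\oplus\ker\big(E^d\to H^d(I,k)\big),
\end{equation}
where the first summand is the trivial character and the second is supersingular (\cite{OS1} Prop.\ 8.6, Cor.\ 8.7). They later identified the second summand as an injective envelope, and they computed every $E^i$ for ${\rm SL}_2(\mathbb Q_p)$, $p\geq5$ (\cite{OS2}; see also \cite{Bod}). Kozio\l, Ollivier and Stockton studied duality and the top degree for nonsplit groups and other compact open subgroups (\cite{KOS}).

Here we treat all degrees. For $g\in G$ let $\tau_g\in H$ be the characteristic function of $IgI$. For each simple root $\beta$ choose a translation $y_\beta$ in the direction of the corresponding fundamental coweight. Given a simple $H$-module $M$, let $Q(M)$ be the standard parabolic subgroup whose Levi factor has the simple roots
\[
\{\beta:\ \tau_{y_\beta}\text{ acts nilpotently on }M\}.
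\]
For example, $Q(M)=G$ for the trivial character, and $Q(M)$ is minimal for the sign character. For a parabolic subgroup $Q$ we write $\dim Q$ for its dimension as a $p$-adic Lie group, with the convention $\dim Q=\infty$ if $\F$ has characteristic $p$. Our results are as follows.

\begin{itemize}
\item[-] \emph{A simple left or right $H$-module $M$ is a subquotient of $E^i$ if and only if either $i\leq\dim Q(M)$, or $M$ is annihilated by all $\tau_g$ for which $I\cap gIg^{-1}$ is torsion free} (Theorem \ref{thm:main}). The second alternative never occurs when $I$ is torsion free. No other simple module occurs in $H^i(I,V)$ for any $V$ in $\Mod(G)$.

\item[-] Let $\delta$ be the largest cohomological dimension of $I\cap Q$, for $Q$ a proper standard parabolic subgroup. If $I$ is torsion free, this is the largest $\dim Q$. For $\mathbf G$ isotropic, almost simple and simply connected, \emph{the kernel of $E^i\to H^i(I,k)$ is a supersingular right module if and only if $i>\delta$, and in this range the bimodule decomposition \eqref{f:OS} holds in degree $i$.} Theorem \ref{thm:split} gives the version for general $\mathbf G$.

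\item[-] When $I$ is a Poincar\'e group, we find the multiplicity of every simple module in every $E^i$ (Theorem \ref{thm:mult}). For $\mathbf G$ as in the previous item it is $0$ or $\infty$, except that the trivial character has multiplicity $\dim_kH^i(I,k)$ for $i>\delta$.
\end{itemize}
We do not determine the extensions between these subquotients.

For algebraically closed $k$, Abe classified the simple modules by triples $(P,\sigma,Q)$ (\cite{Abe1}). His computation of the right adjoints of parabolic induction (\cite{Abe2}) shows that $\dim Q(M)$ is the dimension of the third entry of the triple. Our proofs do not use the classification.

To exclude $M$ from high degrees we restrict classes along shrinking intersections of conjugates of $I$. A limiting argument of this kind was used by Schneider and Sorensen for derived smooth induction (\cite{SS}). For admissible $V$, Kozio\l\ related the action of the same Hecke operators on $H^*(I,V)$ to derived ordinary parts (\cite{Koz}). To show that $M$ does occur, we first find it in a space of coinvariants of $\X$, which is the top cohomology of a closed subgroup of $I$. We then localize $\X$ at $M$ and use that the cohomology of a pro-$p$ group has no gaps.

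\section{Notations and preliminaries}

\subsection{Walls and parabolic subgroups}\label{subsec:BT}
For the facts recalled here see \cite{Tit} and \cite{Vig1}. Let $\mathbf S$ be a maximal split torus, with centralizer $Z$ and normalizer $N$ in $G$, root system $\Phi$ and Weyl group $W_0=N/Z$. We choose $\mathbf S$ so that its apartment $\mathscr A$ in the semisimple building contains the chamber $C$ attached to $I$. A special vertex $x_0$ of $C$ is taken as the origin of $\mathscr A$. The roots which are positive on $C$ form a positive system with basis $\Pi$. The walls parallel to $\ker\alpha$ are equally spaced and include $\ker\alpha$. An element $\neq1$ of the root subgroup $U_\alpha$ fixes a half-apartment $\{\alpha\geq c\}$.

Let $Z^0$ be the parahoric subgroup of $Z$ and $Z^1=Z\cap I$. The finite abelian group $\T=Z^0/Z^1$ has order prime to $p$. The group $\W=N/Z^1$ acts on $\mathscr A$ and indexes the double cosets of $I$ in $G$. The length $\ell(w)$ is the number of walls separating $C$ from $wC$. Let $\widetilde\Omega$ be the subgroup of elements of length zero, $S_{aff}$ the set of reflections in the walls of $C$, and $W_{aff}$ the Coxeter group which they generate. We write $\mu(w)$ for the dominant point in the $W_0$-orbit of $wx_0$. The length is bounded on any set on which $\mu$ is bounded.

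We write $v\preceq w$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. Equivalently, every wall separating $C$ from $vC$ separates $C$ from $wC$. The group $I_w=I\cap wIw^{-1}$ is the stabilizer of $wC$ in $I$. It fixes every minimal gallery from $C$ to $wC$, so
\begin{equation}\label{f:Iw}
v\preceq w\quad\Longrightarrow\quad I_w\subseteq I_v .
\end{equation}

A subset $\Delta\subseteq\Pi$ defines a standard parabolic subgroup $Q=Q_\Delta=LU$, with opposite $Q^-=LU^-$. Let $W_\Delta$ be the Weyl group of $L$, let $\Phi(U)$ be the set of roots in $U$, and put $\W_L=(N\cap L)/Z^1$. We have the Iwahori decomposition $I=I_UI_LI_{U^-}=I_{U^-}I_LI_U$, where $I_U=I\cap U$ and so on. Fix a prime element $\pi$ of $\F$ and a cocharacter $\lambda$ of $\mathbf S$ with $\beta(\lambda)=0$ for $\beta\in\Delta$ and $\beta(\lambda)>0$ for $\beta\in\Pi\setminus\Delta$. We take $\lambda=0$ if $\Delta=\Pi$. The element
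\[
z=z_\Delta:=\lambda(\pi^{-1})
\]
is central in $L$ and translates $\mathscr A$ by $\lambda$. For $n\geq0$ we have $\ell(z^n)=n\ell(z)$ and $I_{z^n}=(z^nI_{U^-}z^{-n})I_LI_U$, with the symmetric formula for $z^{-n}$. Hence
\begin{equation}\label{f:limit}
\bigcap_{n\geq0}I_{z^n}=I\cap Q,\qquad\bigcap_{n\geq0}I_{z^{-n}}=I\cap Q^- .
\end{equation}
For $\beta\in\Pi$ we put $y_\beta:=z_{\Pi\setminus\{\beta\}}$.

\subsection{The Hecke algebra}
We regard $\X$ as a space of functions on $G$, with basis $[g]=\chara_{gI}$. The algebra $H=\X^I$ has basis $(\tau_w)_{w\in\W}$ and acts on the right by $[g]\tau_w=\chara_{gIwI}$. It is a finite module over its center $\mathcal Z$, which is a finitely generated $k$-algebra (\cite{Vig2}). In particular the simple $H$-modules are finite dimensional.

For $s\in S_{aff}$, with wall parallel to $\ker\alpha$, let $\mathcal G_s$ be the group generated by the elements of $U_{\pm\alpha}$ fixing that wall (here $\alpha$ is nondivisible). It contains a lift $n_s\in N$ of $s$. We have $Z\cap\mathcal G_s\subseteq Z^0$, and we denote the image of this group in $\T$ by $\T_s$. Put $\theta_s=|\T_s|^{-1}\sum_{t\in\T_s}\tau_t$. By \cite{Vig1} Thm.\ 2.2 and Prop.\ 4.4 (see also \cite{AHV} \S3.1) we have $In_sIn_sI\subseteq In_s^2\cup I\T_sn_sI$ and
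\begin{equation}\label{f:rel}
\tau_v\tau_w=\tau_{vw}\ \text{ if }v\preceq vw,\qquad\tau_{n_s}^2=-\theta_s\tau_{n_s}=-\tau_{n_s}\theta_s .
\end{equation}
The first relation already holds over $\mathbb Z$. Thus $\tau_w\tau_{n_s}$ equals $\tau_{wn_s}$ if $\ell(wn_s)>\ell(w)$, and $-\tau_w\theta_s$ otherwise. By induction and symmetry,
\begin{equation}\label{f:prefix}
\tau_vH\subseteq\bigoplus_{v\preceq w}k\tau_w,\qquad H\tau_v\subseteq\bigoplus_{v^{-1}\preceq w^{-1}}k\tau_w .
\end{equation}
Since $I_w\cong I_{w^{-1}}$, it follows from \eqref{f:Iw} and \eqref{f:prefix} that
\[
F^nH:=\bigoplus_{\ell(w)\geq n}k\tau_w\qquad\text{and}\qquad\tf:=\bigoplus_{I_w\text{ torsion free}}k\tau_w
\]
are two-sided ideals. If $I$ is torsion free then $\tf=H$.

Let $G^\flat$ be the open normal subgroup of $G$ generated by the conjugates of $I$. It contains all root subgroups. Hence $G^\flat=G$ when $\mathbf G$ is isotropic, almost simple and simply connected. Let $\T^\flat\subseteq\T$ be generated by all $\T_s$, and let $\W^\flat\subseteq\W$ be generated by $\T^\flat$ and all $n_s$. The next lemma is well known.

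\begin{lemma}\label{lemma:flat}
We have $\W^\flat/\T^\flat\cong W_{aff}$ and $G^\flat=I\W^\flat I$.
\end{lemma}
\begin{proof}
As $Z^0$ normalizes $\mathcal G_s$, we have $n_stn_s^{-1}\in\T_st$ for $t\in\T$. So $\T^\flat$ is normal in $\W^\flat$. We have $n_s^2\in\T_s$. If $v\in N$ conjugates $s'$ to $s$, then it conjugates $\mathcal G_{s'}$ to $\mathcal G_s$, whence $vn_{s'}v^{-1}\in\T_sn_s$. Thus the $n_s$ satisfy the Coxeter relations modulo $\T^\flat$, which gives the first claim. By the rules for multiplying double cosets, $I\W^\flat I$ is then a subgroup of $G^\flat$. It contains $I$ and is transitive on the chambers of the building, so it contains every conjugate of $I$.
\end{proof}

\subsection{Cohomology}
For $V$ in $\Mod(G)$ the space $H^i(I,V)=\Ext^i_{\Mod(G)}(\X,V)$ is a left $H$-module. The element $\tau_w$ acts as the composite
\begin{equation}\label{f:left}
H^i(I,V)\xrightarrow{\ \res\ }H^i(I_{w^{-1}},V)\xrightarrow{\ w_*\ }H^i(I_w,V)\xrightarrow{\ \cores\ }H^i(I,V)
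\end{equation}
(see the proof of \cite{OS1} Prop.\ 8.4, which applies to any $G$). The right action on $E^i=H^i(I,\X)$ is through the coefficients. The graded algebra $E^*$ has an involutive anti-automorphism $\anti$ with $\anti(\tau_w)=\tau_{w^{-1}}$ (\cite{OS1} Prop.\ 6.1, and \cite{KOS} \S2.2 in general). It exchanges the left and right module structures of $E^i$.

A torsion free $p$-adic analytic pro-$p$ group of dimension $n$ is a Poincar\'e group of dimension $n$ (\cite{Laz} V.2.5.8 and \cite{Ser}). For such a group $K$, duality gives an isomorphism
\begin{equation}\label{f:top}
H^n(K,V)\cong V_K
\end{equation}
with the coinvariants, natural in $V\in\Mod(K)$. The following lemma is standard.

\begin{lemma}\label{lemma:nogap}
Let $K$ be a pro-$p$ group, $V\in\Mod(K)$ and $j\geq i$.
\begin{itemize}
\item[i.] If $H^i(K,V)=0$, then $H^j(K',V)=0$ for every closed subgroup $K'\subseteq K$.
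\item[ii.] If $K$ is $p$-adic analytic and $H^i(K,V)$ is finite dimensional, then so is $H^j(K,V)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $V\to\mathcal I^\bullet$ be a minimal injective resolution. The socle of a representation of $K$ is its space of invariants, so $H^n(K,V)=(\mathcal I^n)^K$ for all $n$. In case i we get $\mathcal I^i=0$, and then $\mathcal I^j=0$ by minimality. Injective objects are summands of coinduced ones and so are acyclic for $K'$. This proves i. In case ii the ring $k[[K]]$ is noetherian, so the property of having finite dimensional invariants passes to quotients. It also passes to injective envelopes, and hence from $\mathcal I^n$ to $\mathcal I^{n+1}$.
\end{proof}

\begin{corollary}\label{coro:nogap}
Let $\mathcal P$ be a flat left $H$-module and $K\subseteq I$ a closed subgroup. If $H^j(K,\X)\otimes_H\mathcal P\neq0$, then $E^i\otimes_H\mathcal P\neq0$ for $0\leq i\leq j$.
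\end{corollary}
\begin{proof}
As $\mathcal P$ is a filtered colimit of finite free modules, we have $H^*(K,\X)\otimes_H\mathcal P=H^*(K,\X\otimes_H\mathcal P)$, and likewise for $I$. Apply Lemma \ref{lemma:nogap}.i to $\X\otimes_H\mathcal P$.
\end{proof}

\subsection{Supports}
By a prime of $H$ we mean a two-sided prime ideal. The \emph{support} $\Supp Y$ of an $H$-module $Y$ is the set of primes which contain the annihilator of some finitely generated submodule of $Y$.

\begin{lemma}\label{lemma:supp}
\begin{itemize}
\item[i.] A simple module $M$ is a subquotient of $Y$ if and only if $\Ann(M)\in\Supp Y$.
\item[ii.] Let $\p$ be a prime, $\q=\p\cap\mathcal Z$, and $R$ the completion of $\mathcal Z_\q$. There is an idempotent $f$ in $A=H\otimes_{\mathcal Z}R$ such that the flat left $H$-module $\mathcal P_\p:=Af$ satisfies
\[
\p\in\Supp Y\iff Y\otimes_H\mathcal P_\p\neq0
\]
for every right $H$-module $Y$.
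\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $Y$ is finitely generated. Put $\mathfrak a=\Ann(Y)$. Generators of $Y$ over $\mathcal Z$ give an embedding $H/\mathfrak a\hookrightarrow Y^n$, and i follows.

The ring $A/\p A$ is a central localization of the prime ring $H/\p$ and is finite dimensional over $R/\q R$. So it is simple artinian and contains $H/\p$. It is therefore a direct factor of the semisimple ring $A/\operatorname{rad}A$. Since $R$ is complete, the unit element of this factor lifts to an idempotent $f\in A$. We have $Y\otimes_HAf=(Y\otimes_{\mathcal Z}R)f$. By the above embedding and the flatness of $R$, the annihilator of $Y\otimes_{\mathcal Z}R$ in $A$ is $\mathfrak aA$. If $\mathfrak a\subseteq\p$, then $f\notin\mathfrak aA$. Otherwise some $a\in\mathfrak aA$ maps to $1$ in $A/\p A$. Then $faf$ is a unit of $fAf$, and so $f\in\mathfrak aA$.
\end{proof}

\section{The parabolic subgroup attached to a prime ideal}

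\begin{lemma}\label{lemma:walls}
Let $\Delta\subseteq\Pi$, $Q_\Delta=LU$, $z=z_\Delta$, and $n\geq1$.
\begin{itemize}
\item[i.] If $z^{n+1}\preceq w$ or $z^{-n-1}\preceq w^{-1}$, then $\beta(\mu(w))\geq n$ for all $\beta\in\Pi\setminus\Delta$.
\item[ii.] If $z^2\preceq w$ and $z^{-2}\preceq w^{-1}$, then $w\in\W_L$, $wx_0\in W_\Delta\,\mu(w)$, and $w^{-1}I_Uw\subseteq I$.
\item[iii.] There is an $r$ such that $\tau_w\in H\tau_z^nH$ whenever $\beta(\mu(w))\geq r$ for all $\beta\in\Pi\setminus\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $z=\lambda(\pi^{-1})$. For $\alpha\in\Phi(U)$ and $m\in\mathbb Z$, the chamber $z^mC$ lies in the strip $m\alpha(\lambda)<\alpha<(m+1)\alpha(\lambda)$, and this strip is bounded by walls. Let $\bar w\in W_0$ be the linear part of $w$. Put $x=wx_0$ and $x'=-w^{-1}x_0=\bar w^{-1}x$.

i. If $z^{n+1}\preceq w$, then $\alpha>(n+1)\alpha(\lambda)$ on $wC$, so $\alpha(x)\geq n$ for all $\alpha\in\Phi(U)$. Choose $u\in W_\Delta$ such that $ux$ is dominant for $L$. As $W_\Delta$ permutes $\Phi(U)$, the point $ux$ satisfies the same inequalities. It is therefore dominant and equals $\mu(w)$. If $z^{-n-1}\preceq w^{-1}$, then $\alpha<-n\alpha(\lambda)$ on $w^{-1}C$, and the same argument applies to $x'$.

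ii. By the proof of i we have $ux=u'\bar w^{-1}x=\mu(w)$ with $u,u'\in W_\Delta$. The stabilizer of $\mu(w)$ is generated by simple reflections, so by i it lies in $W_\Delta$. Hence $\bar w\in W_\Delta$, that is, $w\in\W_L$. For $\alpha\in\Phi(U)$, any half-apartment $\{\alpha\geq c\}$ containing $C$ contains $wC$. So $I\cap U_\alpha\subseteq I_w$, and these groups generate $I_U$.

iii. Take $r=(n+3)\max_{\alpha\in\Phi}\alpha(\lambda)$ (the claim is trivial if $\Delta=\Pi$). Choose $u\in\W$ fixing $x_0$ such that $uC$ and $wC$ lie in the same Weyl chamber. Then $x=u\mu(w)$. We claim that
\[
uz\preceq uz^{n+1}\preceq w .
\]
This gives the assertion by \eqref{f:rel}. We check it on the walls parallel to $\ker\gamma$, where $\gamma=u\alpha$ and $\alpha$ is a positive root.

If $\alpha$ is a root of $L$, no such wall separates any two of $uC$, $uzC$, $uz^{n+1}C$. The only one which can separate $uC$ from $C$ is $\ker\gamma$, and in that case it also separates $wC$ from $C$. If $\alpha\in\Phi(U)$, then the function $\gamma/\alpha(\lambda)$ is $<1$ on $C$, lies in $(1,2)$ on $uzC$, lies in $(n+1,n+2)$ on $uz^{n+1}C$, and is $>n+2$ on $wC$. So the four chambers occur in this order, and the claim follows.
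\end{proof}

For a prime $\p$ we define
\[
\Delta(\p):=\{\beta\in\Pi:\ \tau_{y_\beta}\text{ is nilpotent modulo }\p\},\qquad Q(\p):=Q_{\Delta(\p)} .
\]
For a simple module $M$ the group $Q(M)$ of the introduction is $Q(\Ann(M))$. Part i below shows that these groups do not depend on the choice of the $y_\beta$.

\begin{proposition}\label{prop:Q}
\begin{itemize}
\item[i.] We have $\beta\in\Delta(\p)$ if and only if $\beta(\mu(w))$ is bounded on $\{w:\tau_w\notin\p\}$.
\item[ii.] For $z=z_{\Delta(\p)}$, no power of $\tau_z$ lies in $\p$.
\item[iii.] We have $\dim Q(\anti(\p))=\dim Q(\p)$.
\end{itemize}
\end{proposition}
\begin{proof}
i. If $\tau_{y_\beta}^n\in\p$, then Lemma \ref{lemma:walls}.iii provides a bound. The converse holds because $\beta(\mu(y_\beta^n))\geq n$.

ii. Consider the subsets $\Delta$ for which no power of $\tau_{z_\Delta}$ lies in $\p$. They include $\Pi$ and the $\Pi\setminus\{\beta\}$ with $\beta\notin\Delta(\p)$. So it suffices to show that the intersection of two such subsets $\Delta,\Delta'$ is again one. As $\p$ is prime, $\tau_{z_\Delta}^{n+1}H\tau_{z_{\Delta'}}^{n+1}\not\subseteq\p$ for every $n$. By \eqref{f:prefix} there is a $w$ with $\tau_w\notin\p$, $z_\Delta^{n+1}\preceq w$ and $z_{\Delta'}^{-n-1}\preceq w^{-1}$. By Lemma \ref{lemma:walls}.i it satisfies $\beta(\mu(w))\geq n$ for all $\beta\notin\Delta\cap\Delta'$. Since $n$ is arbitrary, Lemma \ref{lemma:walls}.iii for $\Delta\cap\Delta'$ gives what we want.

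iii. Let $w_0\in W_0$ be the longest element. We have $\mu(w^{-1})=-w_0\mu(w)$, so $\Delta(\anti(\p))=-w_0\Delta(\p)$ by i. Hence $Q(\anti(\p))$ is conjugate to $Q(\p)^-$.
\end{proof}

\section{The support of $E^i$}

\subsection{Vanishing in high degrees}

\begin{proposition}\label{prop:upper}
Let $V\in\Mod(G)$, and let $\p$ lie in the support of the left module $H^i(I,V)$. If $i>\dim Q(\p)$, then $\tf\subseteq\p$.
\end{proposition}
\begin{proof}
The hypothesis forces $\F$ to have characteristic $0$. Put $z=z_{\Delta(\p)}$ and $K=I\cap Q(\p)^-$. Let $x\in H^i(I,V)$, and let $w$ be such that $I_w$ is torsion free. By \eqref{f:left} the class $\tau_wx$ is a corestriction from $I_w$. By the double coset formula (\cite{NSW} Prop.\ 1.5.6), its restriction to $K$ is a sum of corestrictions from groups $K\cap gI_wg^{-1}$ with $g\in I$. These are torsion free of dimension $\dim Q(\p)<i$, so this restriction vanishes. By \eqref{f:limit} and continuity of cohomology, $\tau_wx$ then restricts to zero on $I_{z^{-n}}$ for large $n$. Thus $\tau_z^n\tau_wx=0$ by \eqref{f:left}.

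Now let $Y\subseteq H^i(I,V)$ be finitely generated with $\Ann(Y)\subseteq\p$. The $\mathcal Z$-module $\tf Y$ is generated by finitely many classes of the form $\tau_wx$ above. Hence $\tau_z^n\,\tf\subseteq\Ann(Y)\subseteq\p$ for some $n$. As $\p$ is prime and $\tau_z^n\notin\p$ (Prop.\ \ref{prop:Q}.ii), we obtain $\tf\subseteq\p$.
\end{proof}

\subsection{Coinvariants}
Let $Q=LU$ be a standard parabolic subgroup. The coinvariants
\[
\X_{I_LU}=k[I_LU\backslash G/I]
\]
form a right $H$-module, on which the center of $L$ acts from the left by $H$-automorphisms. We keep the notation $[g]$ for the image of $[g]$.

\begin{proposition}\label{prop:coinv}
Let $\p$ be a prime and $Q(\p)=LU$. There is a submodule $Y\subseteq\X_{I_LU}$, generated by finitely many elements $[l]$ with $l\in L$, such that $\Ann(Y)\subseteq\p$.
\end{proposition}
\begin{proof}
Put $\Delta=\Delta(\p)$ and $z=z_\Delta$.

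\textit{Step 1: a linear form.} Define $\varphi([g])=1$ if $g\in UI$, and $\varphi([g])=0$ otherwise. This form factors through $\X_{I_LU}$. We claim that
\begin{equation}\label{f:coeff}
\varphi([l^{-1}]\tau_w)=\tau_w(l)\qquad\text{for $l\in L$ and $w\in\W_L$ with $w^{-1}I_Uw\subseteq I$.}
\end{equation}
The left side counts the cosets modulo $I$ in $IwI\cap lUI$. By the Iwahori decomposition, $IwI\subseteq Q^-I$ and $lUI=UlI_LI_{U^-}$. Since $U\cap Q^-=1$, we have $Q^-\cap lUI\subseteq lI$. Hence $IwI\cap lUI=IwI\cap lI$, which proves \eqref{f:coeff}.

\textit{Step 2: the module $Y$.} Let $\mathcal W$ be the set of $w\in\W_L$ with $\tau_w\notin\p$ and $wx_0\in W_\Delta\,\mu(w)$. By Prop.\ \ref{prop:Q}.i the numbers $|\beta(wx_0)|$, for $\beta\in\Delta$ and $w\in\mathcal W$, are bounded. The elements $\xi(\pi^{-1})$ with $\xi\in X_*(\mathbf S)$ form a subgroup of finite index in $\W_L$. Therefore $\mathcal W$ is contained in finitely many cosets $w_1\Lambda,\dots,w_m\Lambda$ of
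\[
\Lambda=\{\xi(\pi^{-1}):\ \beta(\xi)=0\text{ for all }\beta\in\Delta\}.
\]
Let $Y$ be generated by $[w_1^{-1}],\dots,[w_m^{-1}]$. As $\Lambda$ is central in $L$, the ideal $\mathfrak a=\Ann(Y)$ annihilates $[w^{-1}]$ for every $w\in\mathcal W$.

\textit{Step 3: the annihilator.} Let $h=\sum_wc_w\tau_w$ lie in $\tau_z^2\,\mathfrak a\,\tau_z^2\subseteq\mathfrak a$. By \eqref{f:prefix}, Lemma \ref{lemma:walls}.ii applies to every $w$ with $c_w\neq0$. Suppose that such a $w$ had $\tau_w\notin\p$. Then $w\in\mathcal W$, and \eqref{f:coeff} would give $c_w=\varphi([w^{-1}]h)=0$. Hence $h\in\p$. So $\tau_z^2\,\mathfrak a\,\tau_z^2\subseteq\p$, and $\mathfrak a\subseteq\p$ by Prop.\ \ref{prop:Q}.ii.
\end{proof}

\begin{lemma}\label{lemma:poinc}
Let $Q$ be a standard parabolic subgroup and $i\leq\dim Q$ an integer. Then $I\cap Q$ contains a closed torsion free $p$-adic analytic subgroup of dimension at least $i$.
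\end{lemma}
\begin{proof}
In characteristic $0$ take a small open subgroup. In characteristic $p$ let $T\subseteq Z$ be the group of points of a maximal torus. The abelian pro-$p$ group $T\cap I$ is torsion free, hence a product of copies of $\mathbb Z_p$. For large $n$, the quotient of the $n$-th congruence subgroup of $T$ by the $2n$-th is elementary abelian of rank at least $n$. So the number of copies is infinite, and $T\cap I$ contains $\mathbb Z_p^i$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $i\geq0$ the support of $E^i$, as a left or as a right $H$-module, is
\[
\Sigma_i:=\{\p:\ i\leq\dim Q(\p)\}\ \cup\ \{\p:\ \tf\subseteq\p\}.
\]
It contains the support of $H^i(I,V)$ for every $V\in\Mod(G)$. In particular, a simple $H$-module $M$ is a subquotient of $E^i$ if and only if $i\leq\dim Q(M)$ or $\tf$ annihilates $M$.
\end{theorem}
\begin{proof}
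By Prop.\ \ref{prop:upper} the set $\Sigma_i$ contains the support of each $H^i(I,V)$, and so the left support of $E^i$. It is stable under $\anti$, by Prop.\ \ref{prop:Q}.iii and because $\anti(\tf)=\tf$. As $\anti$ exchanges the two supports of $E^i$, it remains to show that each $\p\in\Sigma_i$ lies in the right support. By Lemma \ref{lemma:supp}.ii and Cor.\ \ref{coro:nogap}, it suffices to find a closed subgroup $K\subseteq I$ and a $j\geq i$ with $H^j(K,\X)\otimes_H\mathcal P_\p\neq0$.

\textit{Case 1: $i\leq\dim Q(\p)$.} Write $Q(\p)=LU$, and choose $K\subseteq I\cap Q(\p)$ of dimension $j\geq i$ as in Lemma \ref{lemma:poinc}. By \eqref{f:top} the right $H$-module $H^j(K,\X)\cong\X_K$ surjects onto $\X_{I_LU}$. By Prop.\ \ref{prop:coinv} we have $\X_{I_LU}\otimes_H\mathcal P_\p\neq0$.

\textit{Case 2: $i>\dim Q(\p)$ and $\tf\subseteq\p$.} Now $I$ is a compact $p$-adic Lie group, so it has only finitely many conjugacy classes of subgroups of order $p$ (\cite{DDMS} Thm.\ 4.23). Let $K_1,\dots,K_m$ be representatives, and let $j>i$ be even. Then $H^j(K_\nu,\X)$ is the quotient of $\X^{K_\nu}$ by the norms. Let $x_\nu$ be the class of $\chara_I$. For $h\in H$, the element $x_\nu h$ is the class of the function $h$. If it is zero, then $h$ vanishes at every point of $G/I$ fixed by $K_\nu$.

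If $I_w$ has torsion, then $aI_wa^{-1}\supseteq K_\nu$ for some $a\in I$ and some $\nu$, and $K_\nu$ fixes the point $awI$ of $IwI/I$. So any $h$ which annihilates $(x_1,\dots,x_m)$ lies in $\tf\subseteq\p$. Therefore $\p$ lies in the support of $\bigoplus_\nu H^j(K_\nu,\X)$, and one of the $K_\nu$ will do.

The last assertion follows from Lemma \ref{lemma:supp}.i.
\end{proof}

\begin{remark}\label{rem:torsion}
Let $G={\rm SL}_{p-1}(\mathbb Q_p)$ with $p\geq3$. An element of order $p$ makes $\mathbb Q_p^{p-1}$ into a line over $\mathbb Q_p(\zeta_p)$. Its stable lattices form a single maximal chain, so it fixes exactly one chamber. Hence $\tf=F^1H$. The simple modules of $H/F^1H=k[\T]$ occur in every degree, and any other simple module $M$ occurs exactly in the degrees $i\leq\dim Q(M)$.
\end{remark}

\section{The structure of $E^i$ in high degrees}

\subsection{Discrete modules}
We call an $H$-module \emph{discrete} if each of its elements is annihilated by some $F^nH$.

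\begin{lemma}\label{lemma:discrete}
A module is discrete if and only if $\tau_{y_\beta}$ acts locally nilpotently for every $\beta\in\Pi$. The same holds with $y_\beta^{-1}$ in place of $y_\beta$.
\end{lemma}
\begin{proof}
The condition is necessary since $\ell(y_\beta)>0$. For the converse we may assume that the module is finitely generated over $H$, hence over $\mathcal Z$. Then each $\tau_{y_\beta}$ acts nilpotently. If $\ell(w)$ is large, some $\beta(\mu(w))$ is large, and $\tau_w$ acts by zero by Lemma \ref{lemma:walls}.iii. For the last claim, twist by $\anti$.
\end{proof}

Put $\overline\X=k[G/G^\flat]$, and let $\trace:\X\to\overline\X$ be the projection. Its restriction to $H$ is a homomorphism of algebras. It vanishes on $F^1H$, and it is onto because $\W=\W^\flat\widetilde\Omega$. We say that a module is of \emph{trivial type} if $H$ acts on it through $\trace$. When $G^\flat=G$, the only simple module of trivial type is the trivial character.

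Consider the function $e=|\T^\flat|^{-1}\chara_{G^\flat}$. Its support need not be compact, but by Lemma \ref{lemma:flat} its truncations
\[
e_n=|\T^\flat|^{-1}\sum_{w\in\W^\flat,\ \ell(w)<n}\tau_w\qquad(n\geq1)
\]
lie in $H$. They satisfy $\trace(e_n)=1$. If we regard $\overline\X$ as a space of functions on $G$, then convolution with $e$ is given by
\begin{equation}\label{f:e}
f*e=|\T^\flat|^{-1}\trace(f)\quad(f\in\X),\qquad e*h=|\T^\flat|^{-1}\trace(h)\quad(h\in H).
\end{equation}
The second formula uses that $IwI$ contains equally many left and right cosets. Since $F^nH$ is an ideal, $he_n$ and $e_nh$ agree with $h*e=e*h$ on the double cosets of length $<n$. It follows that $e_n$ is a central idempotent of $H/F^nH$, and that $\trace$ identifies the corresponding factor with $k[G/G^\flat]$.

These idempotents are compatible as $n$ varies. So they define a functorial idempotent endomorphism, again written $e$, of every discrete module. A module is of trivial type exactly when it is discrete and $e$ is the identity on it.

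\subsection{Supersingularity}
As in \cite{OS1} \S2.3, a module is supersingular if each of its elements is annihilated by a power of the central ideal $\mathfrak J$ recalled there. For general $\mathbf G$ this ideal is denoted by $\mathcal Z_{T,\ell>0}$ in \cite{Vig3}. We need only the following criterion (\cite{Oll} Thm.\ 5.14 in the split case, \cite{Vig3} \S6 in general).

Let $H_{aff}$ be the subalgebra generated by the $\tau_t$, $t\in\T$, and the $\tau_{n_s}$. A character $\chi$ of $H_{aff}$ is a twisted sign character if $\chi(\tau_{n_s})=-1$ for all $s$. It is a twisted trivial character if $\chi(\tau_{n_s})=0$ and $\chi(\theta_s)=1$ for all $s$. If $k$ is algebraically closed and $\Phi$ is irreducible, then a simple $H$-module is supersingular if and only if it contains a character of $H_{aff}$ of neither kind.

\begin{lemma}\label{lemma:ss}
If $\Phi$ is irreducible, then a module is supersingular if and only if it is discrete and annihilated by $e$.
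\end{lemma}
\begin{proof}
We follow the idea of \cite{OS1} Lemma 2.14, and we treat a right module $Y$. We may assume that $k$ is algebraically closed and $Y$ is finitely generated. The ring $H/\Ann(Y)$ has nilpotent Jacobson radical, and its simple modules have bounded dimension. So an element of $H$ is nilpotent on $Y$ if and only if it is nilpotent on every simple subquotient. Applying this to $\mathfrak J$, to the $\tau_{y_\beta}$ and to $e_n$, we reduce to the case where $Y$ is simple.

Suppose that $y\neq0$ in $Y$ affords a character $\chi$ of neither kind. By \eqref{f:rel} we have $\chi(\tau_{n_s})\in\{0,-1\}$. The $s$ with $\chi(\tau_{n_s})\neq0$ form a proper subset of $S_{aff}$ and so generate a finite group. Hence $yF^nH=0$ for large $n$, and $Y=yH$ is discrete. It is not of trivial type, because $\chi$ is not twisted trivial. As $Y$ is simple, $Ye=0$.

Conversely, let $Y$ be discrete with $Ye=0$. It is a subquotient of some $F^nH/F^{n+1}H$. By \eqref{f:rel}, the algebra $H_{aff}$ preserves each summand $\tau_wk[\T]$ of this module and acts there through the commutative semisimple algebra $k[\T]$. So some $y\neq0$ in $Y$ affords a character $\chi$. It is not a twisted sign character, since $Y$ is discrete. If it were twisted trivial, then $\T^\flat$ would fix $y$, and we would have $ye=y$.
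\end{proof}

\subsection{The decomposition theorem}
Let $\delta$ be the maximum of the cohomological dimensions $\cd(I\cap Q)$ over the proper standard parabolic subgroups $Q$, with $\delta=-1$ if there are none. Here $\cd(I\cap Q)=\dim Q$ if $I\cap Q$ is torsion free, and $\cd(I\cap Q)=\infty$ otherwise. The map $\trace$ induces a homomorphism of $H$-bimodules
\[
\trace^i:E^i\longrightarrow H^i(I,\overline\X)=H^i(I,k)\otimes_kk[G/G^\flat].
\]

\begin{theorem}\label{thm:split}
For $i\geq0$ the following are equivalent:
\begin{itemize}
\item[a)] $i>\delta$;
\item[b)] the left module $H^i(I,V)$ is discrete for every $V\in\Mod(G)$;
\item[c)] the right module $E^i$ is discrete.
\end{itemize}
If they hold, then $\ker(\trace^i)=E^i(1-e)$, and there is a canonical isomorphism of $H$-bimodules
\[
E^i\cong H^i(I,\overline\X)\oplus\ker(\trace^i).
\]
If $\Phi$ is irreducible, they are also equivalent to:
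\begin{itemize}
\item[d)] $\ker(\trace^i)$ is a supersingular right $H$-module.
\end{itemize}
\end{theorem}
\begin{proof}
a) $\Rightarrow$ b). Let $z=y_\beta$, with associated parabolic subgroup $Q$. Since $H^i(I\cap Q,V)=0$, each class in $H^i(I,V)$ restricts to zero on some $I_{z^n}$ by \eqref{f:limit}. It is then annihilated by $\tau_{z^{-1}}^n$ by \eqref{f:left}. Now use Lemma \ref{lemma:discrete}.

b) $\Rightarrow$ c). Take $V=\X$ and apply $\anti$.

c) $\Rightarrow$ a). Suppose that $i\leq\cd(I\cap Q_\Delta)$ with $\Delta\neq\Pi$, and put $z=z_\Delta$. As $I\cap Q_\Delta$ is a pro-$p$ group, $H^i(I\cap Q_\Delta,k)\neq0$. By \eqref{f:limit} a nonzero class extends to some $I_{z^m}$. Let $\X(w)\subseteq\X$ be the space of functions supported on $IwI$. The Shapiro isomorphism $H^i(I,\X(w))\cong H^i(I_w,k)$ is restriction followed by evaluation at $w$. It turns our class into an element $x\in H^i(I,\X(z^m))$.

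For $f\in\X(z^m)$, the braid relation over $\mathbb Z$ gives $f\tau_z^n\in\X(z^{m+n})$ and $(f\tau_z^n)(z^{m+n})=f(z^m)$. So $x\tau_z^n$ corresponds to the restriction of our class to $I_{z^{m+n}}$ (compare \cite{OS1} Cor.\ 5.5). This is nonzero for every $n$, so $E^i$ is not discrete. Since $x\tau_z\in\ker(\trace^i)$, this kernel is not discrete either. By Lemma \ref{lemma:ss} this also proves d) $\Rightarrow$ a).

Now assume c). The decomposition $E^i=E^ie\oplus E^i(1-e)$ is one of bimodules. The map $\trace^i$ is onto, because $\trace$ has an $I$-equivariant section with values in $\bigoplus_{\omega\in\widetilde\Omega}\X(\omega)$. Its target is of trivial type as a right module, so $E^i(1-e)\subseteq\ker(\trace^i)$.

Conversely, let $x\in\ker(\trace^i)$. It lies in $H^i(I,\X_0)$ for some finite sum $\X_0$ of spaces $\X(v)$, and $xe=xe_n$ for all large $n$. Fix $w\in\W$. For large $n$ the map
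\[
\X_0\longrightarrow\X(w),\qquad f\longmapsto(fe_n)|_{IwI}
\]
equals $f\mapsto(f*e)|_{IwI}$. By \eqref{f:e} it factors $I$-equivariantly through $\trace$. Hence the component of $xe$ in $H^i(I,\X(w))$ is zero. As $w$ was arbitrary, $xe=0$. So $\ker(\trace^i)=E^i(1-e)$, and $\trace^i$ is bijective on $E^ie$. If $\Phi$ is irreducible, d) follows from Lemma \ref{lemma:ss}.
\end{proof}

Together with Lemma \ref{lemma:ss}, part b) gives the following.

\begin{corollary}
Suppose that $\Phi$ is irreducible and $i>\delta$. For every $V\in\Mod(G)$, the module $H^i(I,V)$ is functorially the direct sum of a module of trivial type and a supersingular module.
\end{corollary}

\begin{remark}
Let $\mathbf G$ be split with irreducible root system, and let $I$ be a Poincar\'e group of dimension $d$. The range $\delta<i\leq d$ consists of $c\,[\F:\mathbb Q_p]$ degrees, where $c$ is the smallest dimension of a flag variety $\mathbf G/\mathbf Q$ with $\mathbf Q\neq\mathbf G$:
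\[
\begin{array}{c|cccccccc}
\Phi&A_n&B_n,\,C_n&D_n&G_2&F_4&E_6&E_7&E_8\\\hline
c&n&2n-1&2n-2&5&15&16&27&57
\end{array}
\]
It reduces to the top degree only for type $A_1$ over $\mathbb Q_p$. In the example of Remark \ref{rem:torsion}, the number $\delta$ is finite although $E^i\neq0$ for all $i$.
\end{remark}

\section{Multiplicities}

In this section we \textbf{assume} that $\F$ is a finite extension of $\mathbb Q_p$ and that $I$ is torsion free. Put $d=\dim G$. For a simple module $M$, the multiplicity $[Y:M]$ is the supremum, over all finite chains of submodules of $Y$, of the number of successive quotients isomorphic to $M$. We work with right modules; the left case follows by applying $\anti$.

\begin{theorem}\label{thm:mult}
For a simple $H$-module $M$ and $i\geq0$ we have
\[
[E^i:M]=\begin{cases}
0&\text{if }i>\dim Q(M),\\
\dim_kH^i(I,k)\cdot[\,\overline\X:M]&\text{if $M$ is of trivial type and }\delta<i\leq d,\\
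\infty&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The proof needs two more facts about coinvariants.

\begin{lemma}\label{lemma:stable}
Let $Q_\Delta=LU$ be proper, let $z=z_\Delta$, and let $Y\subseteq\X_{I_LU}$ be generated by elements $[l]$ with $l\in L$. Then $Y$ is stable under the left action of $z$ and is torsion free over $k[z]$.
\end{lemma}
\begin{proof}
The modulus character of $Q_\Delta$ is trivial on $I_LU$ and on compact subgroups, but not on $z$. So $z^{\mathbb Z}$ acts freely on $I_LU\backslash G/I$, which gives the second claim. For the first it suffices to show that $[z]\in[1]H$ in $\X_U$. Indeed $L$ acts on $\X_U$, so this implies $[zl]=[lz]\in[l]H$.

Write $z=n_{s_1}\cdots n_{s_r}\omega$ with $r=\ell(z)$ and $\omega\in\widetilde\Omega$, and put $w_j=n_{s_1}\cdots n_{s_j}$. The wall between $w_{j-1}C$ and $w_jC$ has the form $\{\alpha=c\}$ with $\alpha\in\Phi(U)$ nondivisible, and $\alpha>c$ on $w_jC$. The elements of $U_\alpha$ fixing this wall permute transitively the chambers, other than $w_jC$, which contain the common face of $w_{j-1}C$ and $w_jC$. By Lemma \ref{lemma:flat} the stabilizer of $C$ in $G^\flat$ is $\T^\flat I$. Hence each coset in $w_{j-1}In_{s_j}I$ other than $w_jI$ has the form $uw_{j-1}tI$ with $u\in U$ and $t\in\T^\flat$. In $\X_U$ we therefore have
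\[
[w_{j-1}]\tau_{n_{s_j}}\in[w_j]+[w_{j-1}]\,k[\T].
\]
By induction $[w_r]\in[1]H$, and finally $[z]=[w_r]\tau_\omega$.
\end{proof}

\begin{lemma}\label{lemma:topmult}
If $M$ is simple, $Q(M)=G$, and $M$ is not of trivial type, then $[\X_I:M]=\infty$.
\end{lemma}
\begin{proof}
The space $\X_I$ has basis $([w])_{w\in\W}$. The coefficient of $[v]$ in $[w]\tau_{n_s}$ is the number of cosets in $wIn_sI\cap IvI$, which is $(\tau_v\tau_{n_s^{-1}})(w)$. Put $D(w)=\{s:\ell(wn_s)<\ell(w)\}$. From \eqref{f:rel} we get, as in \cite{OS1} Prop.\ 8.2,
\[
[w]\tau_{n_s}=\begin{cases}[wn_s]-[w]\theta_s&\text{if }s\in D(w),\\0&\text{otherwise.}\end{cases}
\]
So the length defines an increasing filtration of $\X_I$ by submodules. The graded module is the direct sum, over $w\in\W^\flat/\T^\flat=W_{aff}$, of modules $Y_w$ with basis $([w\omega])_{\omega\in\widetilde\Omega}$. The isomorphism class of $Y_w$ depends only on $D(w)$.

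Now $D(w)$ records which walls of $C$ separate $C$ from $w^{-1}C$. Since $C$ is a product of simplices, it is the only bounded region cut out by its walls. So every nonempty set $D(w)$ is shared by infinitely many $w\in W_{aff}$. It therefore suffices to find $M$ in some $Y_w$ with $w\neq1$.

By Prop.\ \ref{prop:coinv}, $M$ is a subquotient of some $Y_w$. Suppose that $w=1$. Then $F^1H$ annihilates $M$. As $M$ is not of trivial type, some $\T_s$ acts nontrivially, so there is a $y\neq0$ in $M$ with $y\theta_s=0$. The map $[n_s\omega]\mapsto y\tau_\omega$ is then a surjection of $H$-modules $Y_s\to M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
The first two cases follow from Theorems \ref{thm:main} and \ref{thm:split}. For the third, take $\p=\Ann(M)$, and let $\q$, $R$ and $\mathcal P=\mathcal P_\p$ be as in Lemma \ref{lemma:supp}. The exact functor $-\otimes_H\mathcal P$ annihilates precisely the modules with no subquotient $M$. It sends $M$ to a nonzero finite dimensional space. Hence $[Y:M]=\infty$ if and only if $Y\otimes_H\mathcal P$ is infinite dimensional over $k$.

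\textit{Case 1: $Q(M)=G$, $M$ is not of trivial type, and $i\leq d$.} By \eqref{f:top} and Lemma \ref{lemma:topmult}, the space $H^d(I,\X\otimes_H\mathcal P)$ is infinite dimensional. By Lemma \ref{lemma:nogap}.ii so is $H^i(I,\X\otimes_H\mathcal P)=E^i\otimes_H\mathcal P$.

\textit{Case 2: either $Q(M)\neq G$ and $i\leq\dim Q(M)$, or $M$ is of trivial type and $i\leq\delta$.} There are a proper $Q=LU$ with $i\leq\dim Q$, and a submodule $Y\subseteq\X_{I_LU}$ generated by finitely many $[l]$ with $l\in L$, such that $Y\otimes_H\mathcal P\neq0$. In the first situation this is Prop.\ \ref{prop:coinv}. In the second, take $Q$ of dimension $\delta$ and $Y=[1]H$, which surjects onto $\overline\X$ because $I_LU\subseteq G^\flat$.

By Lemma \ref{lemma:stable} and flatness, $Y\otimes_H\mathcal P$ is a nonzero torsion free $k[z]$-module, hence infinite dimensional. It is also finitely generated over the local ring $R$, whose residue field is finite over $k$. So some $\zeta\in\q$ does not act nilpotently on it. The flat module $\mathcal P'=\mathcal P[\zeta^{-1}]$ then satisfies $\X_{I_LU}\otimes_H\mathcal P'\neq0$. By \eqref{f:top}, $\X_{I_LU}$ is a quotient of $H^{\dim Q}(I\cap Q,\X)$, so Cor.\ \ref{coro:nogap} gives $E^i\otimes_H\mathcal P'\neq0$. Hence no power of $\q$ annihilates the $R$-module $E^i\otimes_H\mathcal P$, which is therefore infinite dimensional.
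\end{proof}

\end{document}
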